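# Quantum maps, ergodic eigensections, and simultaneous zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shiffman and Zelditch proved that the zero divisors of almost all eigensections of an ergodic quantum map become equidistributed. We show that this theorem does not extend to simultaneous zeros. We construct an ergodic quantum map on $\mathbb P^1\times\mathbb P^1$ for which, along a set of levels of upper density one, almost every pair of eigensections has a positive proportion of its common zeros concentrated on a fixed curve. Conversely, every quantum map can be modified by $O(k^{-\infty})$ so that simultaneous zeros equidistribute in all codimensions. We also find two eigensections of an unperturbed quantum cat map which have equidistributed masses but not equidistributed common zeros. Finally, on any polarized manifold of dimension $n\ge2$, every probability measure is a limit of common zeros of $n$ sections with equidistributed masses.

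*2020 Mathematics Subject Classification.* 81Q50, 58J51, 32A60, 32L05, 53D50.

*Key words and phrases.* Quantum ergodicity, Berezin–Toeplitz operators, simultaneous zeros, approximation by conjugation.

## 1. Introduction

This paper is about the following question: when a classical system is ergodic, are the points where several of its quantum eigenstates vanish at once uniformly spread over phase space?

For a single eigenstate the answer is well known. Nonnenmacher and Voros [NV] on the torus, and Shiffman and Zelditch [SZ1] on any polarized Kähler manifold, showed that equidistribution of the mass of holomorphic sections forces equidistribution of their zeros. Combined with quantum ergodicity, this describes the zeros of almost all eigensections. The argument has since been carried over to modular forms [Ru], complexified Laplace eigenfunctions [Z3], equilibrium measures [Z4] and logarithmic scales [CZ].

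All these results concern divisors. For random sections, the theory extends to the simultaneous zeros of any number of sections [DS, SZ2], and now includes central limit theorems [Gu]; see the survey [MV]. To our knowledge, the corresponding question for eigensections has remained open in every codimension greater than one. The method of [SZ1] gives $L^1$ convergence of potentials, and Cegrell [Ce] and Lelong [Le] showed that products of currents are discontinuous in that topology. Their examples, however, involve no eigenvalue equation, orthogonality or mass distribution.

We show that the answer is negative. More precisely, equidistribution of simultaneous zeros is determined neither by the classical map nor by the full symbol of its quantization.

### 1.1 Framework

Let $(M,\omega)$ be a compact connected Kähler manifold of dimension $n$, and let $L\to M$ be a Hermitian holomorphic line bundle with curvature $-i\omega$. We write $\nu$ for the normalized volume measure. The space $H_k=H^0(M,L^k)$ has dimension $N_k$ and carries the $L^2(\nu)$ product. The *mass* of a unit vector $s\in H_k$ is the probability measure $|s|^2\nu$.

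**Quantum maps.** Let $\Pi_k$ be the orthogonal projector onto $H_k$, and set $T_k(f)=\Pi_kf$. A Berezin–Toeplitz operator is a sequence of endomorphisms of $H_k$ with an expansion $\sum_{j\geq 0} k^{-j}T_k(f_j)$ in operator norm, where the $f_j$ are smooth. Its principal symbol is $f_0$.

A *quantum map* is a sequence of unitary operators $U_k$ on $H_k$ forming a Toeplitz Fourier integral operator associated with a symplectomorphism $\chi$, as in [Z1, SZ1]. We only meet two kinds: quantum cat maps, and time-one propagators of equations
$$i\,\partial_tU_k(t)=k\,T_k(t)\,U_k(t),\qquad U_k(0)=\mathrm{Id},\tag{1}$$
where $T(t)$ is a smooth family of self-adjoint Berezin–Toeplitz operators. In the second case, $\chi$ is the time-one map of the Hamiltonian flow of the principal symbol. A unitary sequence which differs from a quantum map by $O(k^{-\infty})$ is again a quantum map, with the same full symbol.

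**Simultaneous zeros.** Let $Z_s$ be the current of integration on the divisor of $s$. We say that $s_1,\dots,s_m\in H_k$, with $m\le n$, *meet properly* if their common zero set has codimension $m$. A sequence of such $m$-tuples has *equidistributed zeros* if
$$k^{-m}\,Z_{s_1}\wedge\dots\wedge Z_{s_m}\longrightarrow(\omega/2\pi)^m$$
as currents. By [SZ1, Theorem 1.3], when $\chi$ is ergodic this holds for $m=1$ along a density one subset of any orthonormal eigenbasis.

### 1.2 Main results

#### 1.2.1 Typical tuples of eigensections

Our first result shows that this theorem already fails for pairs.

**Theorem 1.1.** *Let $M=\mathbb P^1\times\mathbb P^1$ and $L=\mathcal O(1,1)$. There exist an ergodic $\mathscr C^\infty$ Hamiltonian diffeomorphism $\chi$ of $M$, a quantum map $(U_k)$ with simple spectrum quantizing $\chi$, a curve $\Gamma=\mathbb P^1\times\{w_0\}$, and integers $k_\ell\to+\infty$ with the following property.*

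*For $k_\ell\le k\le k_\ell^2$, the eigensections of $U_k$ can be labelled $s_{a,b}$, with $0\le a,b\le k$, so that any two distinct eigensections $s_{a,b}$ and $s_{a',b'}$ meet transversally at $2k^2$ points, and at least*
$$k\Big(\min(a,a')-\frac{4k}{\ell}\Big)$$
*of these points lie within distance $1/k$ of $\Gamma$.*

The set $\mathcal K=\bigcup_\ell[k_\ell,k_\ell^2]\cap\mathbb N$ has upper density one. The next statement therefore rules out a density one theorem, whether density is computed level by level or in the Cesàro sense.

**Corollary 1.2.** *For this quantum map, let $\mathcal P_k$ be sets of pairs of distinct elements of the eigenbasis such that every sequence of pairs taken from them has equidistributed zeros. Then $\#\mathcal P_k/N_k^2\to0$ as $k\to+\infty$ in $\mathcal K$.*

The opposite behavior can always be arranged, and this does not require ergodicity.

**Theorem 1.3.** *Let $(M,L)$ be arbitrary and let $(U_k)$ be any sequence of unitary operators on the spaces $H_k$. There exist unitary operators $U_k'$ with simple spectrum and $\|U'_k-U_k\|=O(e^{-\sqrt k})$ such that the following holds for $k$ large and $1\le m\le n$.*

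*All but a proportion $O(k^{-1/4}\log k)$ of the $m$-tuples of distinct eigensections of $U_k'$ meet properly and satisfy*
$$\big|\big\langle k^{-m}Z_{s_1}\wedge\dots\wedge Z_{s_m}-(\omega/2\pi)^m,\varphi\big\rangle\big|\le Ck^{-1/4}\|\varphi\|_{\mathscr C^2}$$
*for every smooth $(n-m,n-m)$-form $\varphi$. The constant $C$ depends only on $(M,L)$ and the metric.*

Applying this to the operator of Theorem 1.1, we get two ergodic quantum maps with the same full symbol and opposite behaviors.

#### 1.2.2 Sections with equidistributed mass

The proof of Theorem 1.1 chooses the $O(k^{-\infty})$ part of the quantization. The next example involves no such choice.

Let $E=\mathbb C/(\mathbb Z+i\mathbb Z)$, with its flat metric and the theta line bundle of degree one. Let $V_k$ be the standard quantization [Z1] of a hyperbolic matrix $A\in SL_2(\mathbb Z)$ congruent to the identity modulo $2$. Then $V_k\otimes\overline{V_k}$ is the quantum cat map associated with the Anosov map $A\times A$ of $E\times\overline E$.

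**Theorem 1.4.** *For $k$ large, $V_k\otimes\overline{V_k}$ has two orthonormal eigensections $s_k,s_k'$ whose masses both converge to $\nu$ and which meet properly. At least half of their $2k^2$ common zeros, counted with multiplicity, lie within distance $1/k$ of the real hypersurface*
$$\Sigma=\big\{(z,w):\ \mathrm{Re}(z-w)\in\tfrac12+\mathbb Z\ \text{ or }\ \mathrm{Im}(z-w)\in\tfrac12+\mathbb Z\big\}.$$

Without an eigenvalue equation, the mass says nothing at all about simultaneous zeros. This contrasts with the case of one section [SZ1, Lemma 1.4].

**Theorem 1.5.** *Let $(M,L)$ be arbitrary with $n\ge2$, and let $\mu$ be any probability measure on $M$. For $k$ large there exist $n$-dimensional subspaces $W_k\subset H_k$ such that:*

1. *the masses of any sequence of unit vectors $s_k\in W_k$ converge to $\nu$;*
2. *the base locus of $W_k$ consists of $k^nc_1(L)^n$ simple points, whose empirical measures converge to $\mu$.*

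**Remark 1.6.** Theorem 1.1 says nothing about the levels outside $\mathcal K$, and Theorem 1.4 concerns one pair at each level. We do not know whether *most* pairs of eigensections of an unperturbed cat map have equidistributed zeros.

The three counterexamples share one mechanism. We first arrange that the leading terms of the sections vanish on a common divisor of degree comparable to $k$. On that divisor, the common zeros are then placed by a lower order term, which is too small to affect the mass.

**Organization of the paper.** Section 2 collects the standard tools. Theorem 1.1 and Corollary 1.2 are proved in Section 3, Theorem 1.3 in Section 4, and Theorems 1.4 and 1.5 in Section 5. Appendix A contains the proof of a classical lemma of Anosov–Katok type.

## 2. Background

### 2.1 Berezin–Toeplitz operators

We use two facts from [BG, Ch, Z1].

* Berezin–Toeplitz operators form an algebra, and the coefficients of a product are bidifferential expressions in those of the factors.
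* (Egorov's theorem.) Let $G$ be real and smooth, with time-one map $g$, and let $U_k=e^{-ikT_k(G)}$. If $T$ is a Berezin–Toeplitz operator with principal symbol $f$, then $UTU^*$ is one with principal symbol $f\circ g^{-1}$.

In (1) we require the coefficients of $T(t)$ to be smooth on $[0,1]\times M$, and the expansion to hold uniformly in $t$, with all $t$-derivatives. Such self-adjoint families form a Fréchet space $\mathscr T$, whose seminorms are the $\mathscr C^r$ norms of the coefficients and the best constants in the remainder estimates. The classical time-one map, in the uniform topology, depends continuously on $T\in\mathscr T$. So does $U_k(1)$, for each fixed $k$.

We recall the usual localization of eigenvectors, in the uniform form that we need.

**Lemma 2.1.** *Let $T$ be a self-adjoint Berezin–Toeplitz operator with principal symbol $f$, and let $\eta>0$. If $T_k\phi=\lambda\phi$ and $\|\phi\|=1$, then*
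$$\int_{\{|f-\lambda|\ge\eta\}}|\phi|^2\,d\nu=O(k^{-\infty}),$$
*uniformly in $\lambda$ and $\phi$.*

*Proof.* Set $m(t)=\int_{\{f\le t\}}|\phi|^2d\nu$. The eigenvalues are bounded and we may replace $T$ by $-T$. It is therefore enough to estimate $m(c)$ for a fixed $c$, uniformly for $\lambda\ge c+\eta/2$.

Let $c\le t<t'\le c+\eta/4$. Choose a smooth $\vartheta\geq0$, equal to $1$ on $\{f\le t\}$ and supported in $\{f\le t'\}$. The operator $T_k(\vartheta)T_k$ has principal symbol $\vartheta f$, and all its coefficients are supported in $\{f\le t'\}$. Computing $\langle T_k(\vartheta)T_k\phi,\phi\rangle$ in two ways gives, for every $N$,
$$\frac\eta4\,m(t)\le\int\vartheta\,(\lambda-f)|\phi|^2d\nu\le Ck^{-1}m(t')+O(k^{-N}).$$
Iterating this $N$ times yields $m(c)=O(k^{-N})$. ∎

### 2.2 The sphere

On $(\mathbb P^1,\mathcal O(1))$, the space $H_k$ consists of the polynomials of degree at most $k$. Let $h=|z|^2/(1+|z|^2)$. This function pushes $\nu$ forward to Lebesgue measure on $[0,1]$. The Hamiltonian flow of $2\pi h$ is a group of rotations $R_\alpha$, with $\alpha\in\mathbb R/\mathbb Z$.

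The operator $J_k=z\partial_z$ has the normalized monomials $e_0,\dots,e_k$ as eigenvectors, with eigenvalues $0,\dots,k$. Since $T_k(h)=(J_k+1)/(k+2)$, the sequence $J_k/k$ is a Berezin–Toeplitz operator with principal symbol $h$. If $G$ is invariant under $R_\alpha$, then $T_k(G)$ commutes with $e^{-2\pi i\alpha J_k}$.

### 2.3 Perturbation of common zeros

We use the theorems of Rouché and Bertini [GH] as follows.

**(R)** Suppose that $n$ holomorphic functions near a closed polydisc of $\mathbb C^n$ have a single common zero, which is interior and has multiplicity $p$. Then any $n$ functions uniformly close to them have exactly $p$ common zeros in the polydisc, counted with multiplicity.

**(B)** If $L^k$ is very ample, a generic $n$-dimensional subspace of $H_k$ has $k^nc_1(L)^n$ simple base points. Consequently, after applying a generic unitary operator to an orthonormal basis, any $n$ of its elements meet transversally. Indeed, the exceptional operators lie in a proper real analytic subset of the unitary group.

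## 3. An ergodic counterexample

The proof of Theorem 1.1 has three steps. We first show that the eigenvectors of an integrable operator on the sphere are $O(k^{-\infty})$ away from an orthonormal basis with many common zeros. We then move the intersection points on $\mathbb P^1\times\mathbb P^1$. Finally we build an ergodic quantum map which is nearly integrable on long ranges of levels. Throughout this section, $H_k$ denotes $H^0(\mathbb P^1,\mathcal O(k))$.

### 3.1 Bases with many common zeros

**Proposition 3.1.** *Let $S$ be a self-adjoint Berezin–Toeplitz operator on $\mathbb P^1$ whose principal symbol $f$ pushes $\nu$ forward to Lebesgue measure on $[0,1]$. Assume that $H_k$ has an orthonormal basis $(\phi_a)_{0\le a\le k}$ with $S_k\phi_a=\frac ak\phi_a$. Fix $\eta\in(0,1]$.*

*For $k$ large there exist an orthonormal basis $(\psi_a)$ and effective divisors $\Delta_0\le\Delta_1\le\dots\le\Delta_k$ such that*
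$$\psi_a\text{ vanishes on }\Delta_a,\qquad\deg\Delta_a\ge a-4\eta k,\qquad\max_a\|\psi_a-\phi_a\|=O(k^{-\infty}).$$

*Proof.* By Vitali's covering theorem, there are disjoint closed spherical caps $D_1,\dots,D_r$ of total measure at least $1-\eta$, on each of which $f$ oscillates by at most $\eta$. Let $z_i$ be the center of $D_i$, and set
$$m_i=\lfloor(1-\eta/2)\,\nu(D_i)\,k\rfloor,\qquad I(a)=\Big\{i:\max_{D_i}f\le \frac ak-\eta\Big\},\qquad\Delta_a=\sum_{i\in I(a)}m_i[z_i].$$
Every cap which meets $\{f\le a/k-2\eta\}$ has its index in $I(a)$. Hence $\sum_{i\in I(a)}\nu(D_i)\ge a/k-3\eta$, which gives the bound on $\deg\Delta_a$ for $k$ large.

Let $e_{i,j}$ be the image of $e_j$ under a rotation sending $0$ to $z_i$. The space $V_a$ of sections vanishing on $\Delta_a$ is the orthogonal complement of the $e_{i,j}$ with $i\in I(a)$ and $j<m_i$.

Lemma 2.1, applied to the rotated operator $J_k/k$, shows that for $j<m_i$ the mass of $e_{i,j}$ outside $D_i$ is $O(k^{-\infty})$. So these vectors, of which there are at most $k$, have Gram matrix $\mathrm{Id}+O(k^{-\infty})$. Applied to $S$, the lemma shows that the mass of $\phi_a$ on $D_i$ is $O(k^{-\infty})$ for $i\in I(a)$. Thus $\langle\phi_a,e_{i,j}\rangle=O(k^{-\infty})$ for these indices. The orthogonal projection $\phi_a'$ of $\phi_a$ onto $V_a$ therefore satisfies $\|\phi_a'-\phi_a\|=O(k^{-\infty})$, uniformly in $a$.

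Apply the Gram–Schmidt process to $\phi_k',\phi'_{k-1},\dots,\phi_0'$, in this order, and call the result $\psi_k,\dots,\psi_0$. The spaces $V_a$ decrease with $a$, so $\psi_a\in V_a$. Near the identity matrix, the Gram–Schmidt process is Lipschitz for the Hilbert–Schmidt norm, with a constant independent of the dimension. This gives the last estimate. ∎

### 3.2 Moving the intersection points

In the next statement $k\ge1$ is fixed.

**Proposition 3.2.** *Let $(\psi_a)$ be an orthonormal basis of $H_k$ such that $\psi_a$ vanishes on $\Delta_a$, where $\Delta_0\le\dots\le\Delta_k$ are effective divisors. Let $(\xi_b)$ be another orthonormal basis, none of whose elements vanishes at $w_0$.*

*Arbitrarily close to $(\psi_a\otimes\xi_b)$, there is an orthonormal basis $(s_{a,b})$ of $H_k\otimes H_k$ with the following property. Any two distinct elements $s_{a,b}$ and $s_{a',b'}$ meet transversally, and at least $k\deg\Delta_{\min(a,a')}$ of their common zeros lie within distance $1/k$ of $\mathbb P^1\times\{w_0\}$.*

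*Proof.* Let $\tau\in H_k$ be a nonzero section vanishing to order $k$ at $w_0$. For each $(a,b)$, pick $u_{a,b}\in\mathrm{Span}(\psi_c:c<a)$, and define
$$Y(\psi_a\otimes\xi_b)=u_{a,b}\otimes\tau,\qquad X=Y-Y^*.$$
The operator $Y$ lowers the first index, so $Y^*$ raises it. If $z_0$ is in the support of $\Delta_a$, every $\psi_c$ with $c\ge a$ vanishes at $z_0$. It follows that
$$X(\psi_a\otimes\xi_b)(z_0,\cdot)=u_{a,b}(z_0)\,\tau.\tag{2}$$
Moreover, $\mathcal O(k)$ has no base point, so the linear form $u_{a,b}\mapsto u_{a,b}(z_0)$ is nonzero.

Fix $(a,b)\ne(a',b')$ and a point $z_0$ in the support of $\Delta_{\min(a,a')}$. Take coordinates $(z,w)$ centered at $(z_0,w_0)$, and trivializations in which $\tau=w^k$. Then
$$\psi_a\otimes\xi_b=z^pA(z,w),\qquad\psi_{a'}\otimes\xi_{b'}=z^{p'}A'(z,w),$$
where $A$ and $A'$ do not vanish at the origin. We may assume $p\le p'$. Both orders are at least the multiplicity of $z_0$ in $\Delta_{\min(a,a')}$.

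Write $c=u_{a,b}(z_0)$ and $c'=u_{a',b'}(z_0)$. A generic choice of the vectors $u_{a,b}$ ensures, for all the finitely many pairs and points under consideration, that
$$cc'\ne0,\qquad c'A(0,0)\ne cA'(0,0).\tag{3}$$

Now apply the unitary operator $e^{\epsilon X}$ to the two sections, substitute $z=\epsilon^{1/p}\zeta$, and divide by $\epsilon$. By (2), the resulting functions converge as $\epsilon\to0^+$, uniformly for $|\zeta|\le1$ and $w$ small, to
$$A(0,w)\,\zeta^p+c\,w^k\qquad\text{and}\qquad\kappa A'(0,w)\,\zeta^p+c'\,w^k.$$
Here $\kappa=1$ if $p=p'$, and $\kappa=0$ otherwise.

By (3), this pair is obtained from $(\zeta^p,w^k)$ by a matrix which is invertible for $w$ small. Its only common zero is then the origin, with multiplicity $pk$. By (R), for $\epsilon$ small the two sections have $pk$ isolated common zeros, counted with multiplicity, in a prescribed neighborhood of $(z_0,w_0)$.

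Summing over $z_0$ gives the required number, and one small value of $\epsilon$ works for all pairs. Finally, apply a generic unitary operator close to the identity. By (B) all intersections become transverse, and by (R) the count is preserved. ∎

### 3.3 An ergodic quantum map on the sphere

We use the approximation by conjugation method of Anosov and Katok [AK] (see also [FK]), carried out on the classical and quantum sides together. For a function $F$ on $\mathbb P^1$, let $\mathbb AF=\int_0^1F\circ R_\alpha\,d\alpha$. The following lemma is proved in Appendix A.

**Lemma 3.3.** *Let $F_1,\dots,F_\ell$ be continuous functions on $\mathbb P^1$, let $\alpha\in\mathbb Q$, and let $\epsilon>0$. There is a smooth real $R_\alpha$-invariant function whose time-one map $g$ satisfies*
$$\Big\|\mathbb A(F_j\circ g)-\int F_j\,d\nu\Big\|_{L^2}\le\epsilon\qquad(1\le j\le\ell).$$

**Proposition 3.4.** *There exist $T\in\mathscr T$ with ergodic time-one map $\chi_1$, and integers $k_\ell>k_{\ell-1}^2$, such that the propagator $U_{1,k}$ of $T$ has the following property.*

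*For $k_\ell\le k\le k_\ell^2$, there is a unitary operator at distance at most $3k^{-\ell}$ from $U_{1,k}$ which is diagonal in an orthonormal basis $(\psi_a)$. Each $\psi_a$ vanishes on an effective divisor $\Delta_a$, with $\Delta_0\le\dots\le\Delta_k$ and $\deg\Delta_a\ge a-4k/\ell$.*

*Proof.* Fix a dense sequence $(F_j)$ in $\mathscr C^0(\mathbb P^1)$ and a complete invariant metric on $\mathscr T$. For $\ell\geq1$, fix a smooth function $\beta_\ell$ of integral one, supported in $(1-2^{1-\ell},1-2^{-\ell})$. Start from
$$\alpha_0=0,\qquad\Theta_0=\mathrm{id},\qquad\widehat\Theta_0=\mathrm{Id},\qquad T^0=0,\qquad r_0=1,\qquad k_0=1.$$
Step $\ell$ of the induction consists of four choices.

*The conjugacy.* Apply Lemma 3.3 to the functions $F_j\circ\Theta_{\ell-1}$ with $j\le\ell$, to $\alpha_{\ell-1}$, and to $\epsilon=1/\ell$. We get a function $G_\ell$ with time-one map $g_\ell$. Set
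$$\Theta_\ell=\Theta_{\ell-1}\circ g_\ell,\qquad\widehat\Theta_\ell=\widehat\Theta_{\ell-1}\,e^{-ikT_k(G_\ell)},\qquad S^\ell=\widehat\Theta_\ell\,\frac{J_k}k\,\widehat\Theta_\ell^{\,*}.$$
By Egorov's theorem, $S^\ell$ is a Berezin–Toeplitz operator with principal symbol $h\circ\Theta_\ell^{-1}$.

*The angle.* For a rational number $\alpha_\ell$, let
$$T^\ell(t)=T^{\ell-1}(t)+2\pi(\alpha_\ell-\alpha_{\ell-1})\,\beta_\ell(t)\,S^\ell.$$
The operator $T_k(G_\ell)$ commutes with $e^{-2\pi i\alpha_{\ell-1}J_k}$, and $g_\ell$ commutes with $R_{\alpha_{\ell-1}}$. By induction, the propagator and the time-one map of $T^\ell$ are therefore
$$U_k^\ell=\widehat\Theta_\ell\,e^{-2\pi i\alpha_\ell J_k}\,\widehat\Theta_\ell^{\,*},\qquad\chi^\ell=\Theta_\ell\circ R_{\alpha_\ell}\circ\Theta_\ell^{-1}.$$
We take $\alpha_\ell$ so close to $\alpha_{\ell-1}$ that
$$\mathrm{dist}(T^\ell,T^{\ell-1})\le2^{-\ell}\min_{i<\ell}r_i.$$
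We also take its denominator $q_\ell$ very large. Averages over the orbits of $R_{\alpha_\ell}$ are Riemann sums for $\mathbb A$, so we can ensure that
$$\Big\|\frac1{q_\ell}\sum_{i<q_\ell}F_j\circ(\chi^\ell)^i-\int F_j\,d\nu\Big\|_{L^2}\le\frac2\ell\qquad(j\le\ell).\tag{4}$$

*The levels.* The operator $U_k^\ell$ is diagonal in the basis $\phi_a=\widehat\Theta_\ell e_a$, and $S^\ell\phi_a=\frac ak\phi_a$. Apply Proposition 3.1 with $\eta=1/\ell$. Choose $k_\ell>k_{\ell-1}^2$ such that, for $k\ge k_\ell$, its conclusion holds and the unitary operator $W:\phi_a\mapsto\psi_a$ satisfies $\|W-\mathrm{Id}\|\le k^{-\ell}$.

*The radius.* Choose $r_\ell>0$ so small that every $T$ with $\mathrm{dist}(T,T^\ell)\le r_\ell$ has two properties. Its time-one map satisfies (4) with $3/\ell$ in place of $2/\ell$. Its propagator is within $k^{-\ell}$ of $U^\ell_k$ for the finitely many $k\in[k_\ell,k_\ell^2]$.

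The sequence $(T^\ell)$ converges to some $T\in\mathscr T$, and $\mathrm{dist}(T,T^\ell)\le r_\ell$ for all $\ell$. Let $P$ be the orthogonal projector of $L^2(\nu)$ onto the functions invariant under the time-one map $\chi_1$ of $T$. Applying $P$ to the averages above gives
$$\Big\|PF_j-\int F_j\,d\nu\Big\|_{L^2}\le\frac3\ell\qquad\text{for all }\ell\ge j.$$
So $P$ is the projector onto the constants, and $\chi_1$ is ergodic. The required unitary operator is $WU_k^\ell W^*$. ∎

*Proof of Theorem 1.1.* By Katok's theorem [Ka], the sphere carries a $\mathscr C^\infty$ area-preserving Bernoulli diffeomorphism. Its square $\chi_2$ is mixing and preserves the orientation. It is therefore Hamiltonian, since the symplectomorphism group of the sphere is connected and the sphere is simply connected.

Let $U_{2,k}$ be a propagator quantizing $\chi_2$, with orthonormal eigenbasis $(\xi_b)$. Choose $w_0$ outside the countable set of all zeros of the $\xi_b$, at all levels $k$. The map $\chi=\chi_1\times\chi_2$ is Hamiltonian. It is ergodic, being the product of an ergodic map and a mixing one, and it is quantized by $U_{1,k}\otimes U_{2,k}$.

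Let $k_\ell\le k\le k_\ell^2$. By Proposition 3.4, $U_{1,k}\otimes U_{2,k}$ is within $3k^{-\ell}$ of a unitary operator which is diagonal in the basis $(\psi_a\otimes\xi_b)$. Replace this basis by a sufficiently close basis $(s_{a,b})$ from Proposition 3.2, and move the eigenvalues slightly on the unit circle to make them distinct. We obtain a unitary operator $U_k$ with simple spectrum and eigenbasis $(s_{a,b})$, such that
$$\|U_k-U_{1,k}\otimes U_{2,k}\|\le4k^{-\ell}.$$
For the other levels, we only separate the eigenvalues of $U_{1,k}\otimes U_{2,k}$, by a perturbation of norm at most $e^{-k}$.

Then $U_k-U_{1,k}\otimes U_{2,k}=O(k^{-\infty})$, so $(U_k)$ is a quantum map quantizing $\chi$. The total number of common zeros of a pair is $k^2c_1(L)^2=2k^2$. The count near $\Gamma$ follows from Proposition 3.2 and the bound on $\deg\Delta_a$. ∎

*Proof of Corollary 1.2.* Fix $\theta>0$. Consider a sequence of pairs with $\min(a,a')\ge\theta k$, where $k\to+\infty$ in $\mathcal K$. Any limit of the empirical measures of their zeros gives mass at least $\theta/2$ to $\Gamma$, whereas $\nu(\Gamma)=0$. Hence $\mathcal P_k$ contains no such pair for $k\in\mathcal K$ large. The remaining pairs form a proportion at most $2\theta+o(1)$, and $\theta$ is arbitrary. ∎

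## 4. Restoring equidistribution

We now prove Theorem 1.3. The discrepancy of a tuple will be controlled by a single plurisubharmonic function, which lets us pass from a random basis to one close to any given basis. This function is an archimedean height of the Chow form, as in [BGS]. The way it bounds the discrepancy follows [DS].

### 4.1 A height controlling the discrepancy

Take $k$ so large that $L^k$ is very ample. Let $B_k=\sum_j|e_j|^2$, where $(e_j)$ is an orthonormal basis of $H_k$, and set
$$\gamma_k=\frac1{2\pi}\big(k\omega+i\partial\bar\partial\log B_k\big),\qquad d=k^nc_1(L)^n.$$
We have $\gamma_k/k=\omega/2\pi+O(k^{-1})$ by [Ti, Z2]. If $g$ is a standard Gaussian vector of $H_k$, then
$$\mathbb E\log|g(x)|=\tfrac12\log B_k(x)-c_0$$
for a universal constant $c_0>0$. The expected zero current of $g$ on any subvariety is given by $\gamma_k$ [SZ1, SZ2].

Let $\mathrm{Res}$ be the resultant, or Chow form, on $H_k^{n+1}$ [GKZ, Chapter 3]. This polynomial has three standard properties.

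* It vanishes exactly when its arguments have a common zero.
* It is multiplied by $(\det Q)^d$ when its arguments are transformed by $Q\in GL_{n+1}(\mathbb C)$.
* If $n$ arguments meet properly at $x_1,\dots,x_d$, then as a function of the remaining argument $s$ it is a nonzero multiple of $\prod_j s(x_j)$.

For $0\le m\le n$, using independent standard Gaussian vectors $g_j$, define
$$\Psi_m(s_1,\dots,s_m)=\frac1d\,\mathbb E\log|\mathrm{Res}(s_1,\dots,s_m,g_{m+1},\dots,g_{n+1})|,\qquad\mathcal D=\Psi_0+mc_0-\Psi_m.$$
The function $-\mathcal D$ is plurisubharmonic on $H_k^m$, and $\mathcal D=+\infty$ when the sections do not meet properly.

**Lemma 4.1.** *One has $\mathcal D(s_1,\dots,s_m)\ge-\sum_i\log\|s_i\|$. If the $s_i$ are unit vectors and $\mathcal D$ is finite, then*
$$\big|\big\langle k^{-m}(Z_{s_1}\wedge\dots\wedge Z_{s_m}-\gamma_k^m),\varphi\big\rangle\big|\le\frac Ck\,\mathcal D(s_1,\dots,s_m)\,\|\varphi\|_{\mathscr C^2}.$$

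*Proof.* We may assume that the sections meet properly. Since $L$ is ample, so do $s_1,\dots,s_i$ for each $i\leq m$.

Let $v_i=\log(\sqrt{B_k}/|s_i|)$, so that $v_i\ge-\log\|s_i\|$. Use the product formula for $\mathrm{Res}$ in its $i$-th argument, and average over $g_i,\dots,g_{n+1}$. This gives
$$\Psi_i-\Psi_{i-1}=c_0-\frac1d\int_Mv_i\,Z_{s_1}\wedge\dots\wedge Z_{s_{i-1}}\wedge\gamma_k^{n-i+1}.$$
Summing over $i$, we obtain
$$\mathcal D=\frac1d\sum_{i=1}^m\int_Mv_i\,Z_{s_1}\wedge\dots\wedge Z_{s_{i-1}}\wedge\gamma_k^{n-i+1}.\tag{5}$$
Each of these measures has mass $d$, which proves the first claim.

For unit vectors, $v_i\ge0$. The Poincaré–Lelong formula reads $Z_{s_i}-\gamma_k=-\frac {\sqrt{-1}}\pi\partial\bar\partial v_i$. Hence
$$\langle Z_{s_1}\wedge\dots\wedge Z_{s_m}-\gamma_k^m,\varphi\rangle=-\frac{\sqrt{-1}}\pi\sum_{i=1}^m\int_Mv_i\,Z_{s_1}\wedge\dots\wedge Z_{s_{i-1}}\wedge\gamma_k^{m-i}\wedge\partial\bar\partial\varphi.$$
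Since $\omega\le C\gamma_k/k$, formula (5) bounds the right-hand side by $Ck^{-(n-m+1)}d\,\mathcal D\,\|\varphi\|_{\mathscr C^2}$. The second claim follows. ∎

**Lemma 4.2.** *A uniformly distributed orthonormal $m$-tuple satisfies $\mathbb E\,\mathcal D\le C\log k$.*

*Proof.* Such a tuple $(s_i)$ is obtained from a Gaussian tuple $(g_i)$ by the Gram–Schmidt process. Let $Q$ be the triangular matrix expressing $(g_i)$ in terms of $(s_i)$. Then
$$\Psi_m(g_1,\dots,g_m)=\Psi_m(s_1,\dots,s_m)+\log|\det Q|.$$
The left-hand side has expectation $\Psi_0$, and $|\det Q|\le\prod_i\|g_i\|$. Thus $\mathbb E\,\mathcal D\le mc_0+\frac m2\log N_k$. ∎

### 4.2 From a random basis to a nearby one

*Proof of Theorem 1.3.* Let $(s_\alpha)$ be an orthonormal eigenbasis of $U_k$. For $W\in GL(H_k)$, let $F(W)$ be the sum, over $1\le m\le n$, of the average of $\mathcal D(Ws_{\alpha_1},\dots,Ws_{\alpha_m})$ over all tuples of distinct indices.

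By Lemma 4.2, some unitary operator $W$ satisfies $F(W)\le C\log k$. Write it as $e^{iA}$, with $A$ self-adjoint and $\|A\|\le\pi$. The function
$$u(\zeta)=-F(e^{i\zeta A})$$
is subharmonic on $\mathbb C$, and $u(1)\ge-C\log k$. By Lemma 4.1, $u\le C$ on the disc $\{|\zeta|\le2\}$.

Let $t=e^{-\sqrt k}$. In this disc slit along $[0,t]$, the harmonic measure $\varpi$ of the slit seen from $1$ is at least $c/\log(1/t)=ck^{-1/2}$. The two-constants theorem gives
$$-C\log k\le u(1)\le\varpi\max_{[0,t]}u+C.$$
So there is $\zeta\in[0,t]$ such that the unitary operator $W=e^{i\zeta A}$ satisfies
$$F(W)\le C\sqrt k\log k,\qquad\|W-\mathrm{Id}\|\le\pi e^{-\sqrt k}.$$

Since $\mathcal D\ge0$ on unit vectors, Markov's inequality shows that $\mathcal D\le k^{3/4}$ for all but a proportion $O(k^{-1/4}\log k)$ of the tuples in the basis $(Ws_\alpha)$. Lemma 4.1 gives the announced estimate for these tuples. We take for $U_k'$ the operator $WU_kW^*$, with its eigenvalues separated by a perturbation of norm at most $e^{-k}$. ∎

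## 5. Mass does not control simultaneous zeros

### 5.1 The cat map

The lower order term will be the Bergman kernel of $E$. It is an eigensection concentrated on the diagonal, and thus a scar of the kind studied by Kelmer [Ke].

*Proof of Theorem 1.4.* Let $(e_j)$ be an orthonormal basis of $H^0(E,L^k)$. The section $B=\sum_je_j\otimes\overline{e_j}$ has norm $\sqrt k$ and is fixed by $V_k\otimes\overline{V_k}$.

We first locate its zeros. The section $B$ is the periodization of the Bargmann kernel. Up to a constant factor, $|B(z,w)|$ is therefore the modulus of a sum over $\gamma\in\mathbb Z+i\mathbb Z$ of terms of modulus $e^{-\pi k|z-w-\gamma|^2/2}$. Suppose that the real and imaginary parts of $z-w$ are at most $\frac12-\frac1k$ in absolute value. Then
$$|z-w-\gamma|^2-|z-w|^2\ge\frac2k\big(|\mathrm{Re}\,\gamma|+|\mathrm{Im}\,\gamma|\big).$$
The sum of the moduli of the terms with $\gamma\ne0$ is then at most $\coth^2(\pi/2)-1<1$ times the modulus of the term $\gamma=0$. So all zeros of $B$ lie within distance $1/k$ of $\Sigma$.

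By quantum ergodicity [Z1], there are orthonormal eigensections $f_k,g_k$ of $V_k$ whose masses converge to the uniform measure on $E$. For $0<\epsilon\le1/k$, set
$$s_k=f_k\otimes\overline{g_k},\qquad s_k'=\frac{f_k\otimes\overline{f_k}+\epsilon B}{\|f_k\otimes\overline{f_k}+\epsilon B\|}.$$
Both are eigensections, the second with eigenvalue $1$. They are orthogonal because $\langle f_k,g_k\rangle=0$. Their masses converge to $\nu$ because $\|\epsilon B\|\to0$.

The divisor of $s_k$ consists of the $k$ curves $\{z\}\times\overline E$ with $f_k(z)=0$ and the $k$ curves $E\times\{w\}$ with $g_k(w)=0$, counted with multiplicity. On a curve of the second kind, $s_k'$ vanishes identically for at most one value of $\epsilon$, and we avoid these values. On a curve of the first kind, $s_k'$ is a nonzero multiple of $B(z,\cdot)$. This section is not identically zero, and its $k$ zeros lie within $1/k$ of $\Sigma$. These curves account for $k^2$ of the $2k^2$ common zeros. ∎

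### 5.2 Arbitrary limit measures

We measure distances between probability measures in the Wasserstein metric $W_1$. The first lemma shows that a factor of small degree is enough to equidistribute the mass.

**Lemma 5.1.** *Let $0<\epsilon<1/2$. There exist an integer $l$ and sections $\sigma_1,\dots,\sigma_{n-1}\in H_l$, meeting transversally along a connected $\epsilon$-dense curve $\mathcal C$, with the following property.*

*Set $\sigma_n=\sigma_1$ and $j=\lfloor(1-\epsilon)k/l\rfloor$. There are $t_1,\dots,t_n\in H_{k-jl}$ such that, as $k\to+\infty$, the Gram matrix of the sections $\sigma_i^jt_i$ tends to the identity, and every unit vector in their span has mass within $\epsilon+o(1)$ of $\nu$, uniformly.*

*Proof.* Partition $M$ into finitely many cells of diameter at most $\epsilon$, with nonempty interiors and measures $w_a$. In the $a$-th cell, choose $n$ disjoint balls $\Omega_{1,a},\dots,\Omega_{n,a}$.

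For $l_0$ large, Tian's peak sections [Ti] provide $\tau_{i,a}\in H_{l_0}$ with $\max|\tau_{i,a}|=1$ and $|\tau_{i,a}|\le e^{-2}$ outside $\Omega_{i,a}$. We also fix a nonzero $\rho_r\in H_r$ for each $r\in[l_0,2l_0)$. Let $v>0$ be the smallest measure of the open sets $\{|\tau_{i,a}|>e^{-1/2}\}$, and let $\eta=\epsilon/(2l_0)$.

Take independent Gaussian sections $\sigma_1,\dots,\sigma_{n-1}$ of degree $l$, rescaled to have maximum norm one. Almost surely, as $l\to+\infty$, the functions $l^{-1}\log|\sigma_i|$ tend to $0$ in $L^1$ [SZ1] and the common zeros equidistribute [DS]. The common zero set is almost surely smooth, and it is connected because it is a positive-dimensional complete intersection of ample divisors. So we can fix $l$ and the $\sigma_i$ such that $\mathcal C$ is $\epsilon$-dense and
$$\nu\big(\{|\sigma_i|<e^{-\eta l}\}\big)<v\qquad\text{for each }i.$$

Write $k-jl=bl_0+r$ with $l_0\le r<2l_0$, and consider
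$$f_{i,a}=\sigma_i^j\,\tau_{i,a}^b\,\rho_r\in H_k.$$
Outside $\Omega_{i,a}$ we have $|f_{i,a}|\le Ce^{-2b}$. On the other hand, $\eta jl\le\eta k\le b/2+1$. Hence $|f_{i,a}|\ge e^{-b-1}|\rho_r|$ on a set of positive measure which does not depend on $k$, and so $\|f_{i,a}\|\ge ce^{-b}$.

Since $b\to+\infty$, the mass of $f_{i,a}/\|f_{i,a}\|$ outside $\Omega_{i,a}$ tends to zero. Define $t_i$ by
$$\sigma_i^jt_i=\sum_a\sqrt{w_a}\,\frac{f_{i,a}}{\|f_{i,a}\|}.$$
The balls are pairwise disjoint, so these sections are asymptotically orthonormal. For the same reason, every unit vector in their span gives mass $w_a+o(1)$ to the $a$-th cell. ∎

*Proof of Theorem 1.5.* Fix $\epsilon$ and apply Lemma 5.1. Its conclusions survive perturbations of norm $o(1)$ of the $n$ sections. In particular, we may assume that no $t_i$ vanishes identically on $\mathcal C$.

Let $g$ be the genus of $\mathcal C$, and let
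$$P=\deg(L^k|_{\mathcal C})-g=k\,l^{n-1}c_1(L)^n-g.$$
For $k$ large, choose distinct points $x_1,\dots,x_P\in\mathcal C$ at which no $t_i$ vanishes, and whose empirical measure is within $2\epsilon$ of $\mu$. By the Riemann–Roch theorem, some nonzero section of $L^k|_{\mathcal C}$ vanishes at all these points. By Serre's vanishing theorem, it extends to a section $f\in H_k$ when $k$ is large.

For $\delta>0$ sufficiently small, set
$$s_i=\sigma_i^jt_i\quad(i<n),\qquad s_n=\sigma_1^jt_n+\delta f.$$
Near each $x_p$, these sections generate the ideal $(\sigma_1^j,\dots,\sigma_{n-1}^j,f)$. So $x_p$ is an isolated common zero, of multiplicity at least $j^{n-1}$.

By (B) and (R), a generic small perturbation of $\mathrm{Span}(s_1,\dots,s_n)$ has $k^nc_1(L)^n$ simple base points, of which at least $j^{n-1}$ lie arbitrarily close to each $x_p$. Moreover,
$$\frac{j^{n-1}P}{k^nc_1(L)^n}\longrightarrow(1-\epsilon)^{n-1}.$$
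For $k$ large, the empirical measure of the base points is therefore within $C\epsilon$ of $\mu$, where $C$ depends only on $M$ and its metric. The masses of the unit vectors of this subspace are within $2\epsilon$ of $\nu$. Letting $\epsilon$ tend to zero slowly enough as $k\to+\infty$ gives the spaces $W_k$. ∎

## Appendix A. A proof of Lemma 3.3

The construction is classical [AK, FK]. We include it because we need a Hamiltonian which is invariant under the given rotation.

Use the coordinates $(\vartheta,h)\in\mathbb R/\mathbb Z\times(0,1)$, in which $\nu=d\vartheta\,dh$ and $R_\alpha$ translates $\vartheta$ by $\alpha$. Let $Q$ be a multiple of the denominator of $\alpha$. Identify each sector $\{i<Q\vartheta<i+1\}$ with the open unit square through $x=Q\vartheta-i$ and $y=h$.

Let $\rho$ be the measure-preserving map which acts on each square by the quarter turn $(x,y)\mapsto(y,1-x)$. For $F$ continuous, the value of $\mathbb A(F\circ\rho)$ at height $y$ is
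$$\frac1Q\sum_{i=0}^{Q-1}\int_0^1F\Big(\frac{i+y}Q,u\Big)\,du.$$
This converges uniformly to $\int F\,d\nu$ as $Q\to+\infty$. Fix $Q$ so that the error is at most $\epsilon/2$ for each $F_j$.

The operator $\mathbb A$ is a contraction of $L^2$. It now suffices to find a smooth compactly supported function on the square whose time-one map agrees with the quarter turn outside a set of arbitrarily small measure. Copying this function to every sector then gives the required Hamiltonian.

Let $\varrho=(2x-1)^{2m}+(2y-1)^{2m}$. For $0<c<1$, the level set $\{\varrho=c\}$ is a closed orbit of the Hamiltonian flow of $\varrho$, with some period $p(c)$ depending smoothly on $c$. The quarter turn preserves $\varrho$ and the area form, so it commutes with this flow. It acts on the orbit as the flow at time $\pm p(c)/4$, with a sign independent of $c$.

Choose a smooth function $\Phi$, constant near $0$ and zero on a neighborhood of $[1,+\infty)$, such that $\Phi'(c)=\pm p(c)/4$ for $\delta\le c\le1-\delta$. The time-one map of $\Phi\circ\varrho$ equals the quarter turn on $\{\delta\le\varrho\le1-\delta\}$. The complement of this set has arbitrarily small measure if we take first $m$ large and then $\delta$ small. ∎

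## References

[AK] D. V. Anosov and A. B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, *Trans. Moscow Math. Soc.* 23 (1970).

[BG] L. Boutet de Monvel and V. Guillemin, *The spectral theory of Toeplitz operators*, Ann. of Math. Studies 99, Princeton, 1981.

[BGS] J.-B. Bost, H. Gillet and C. Soulé, Heights of projective varieties and positive Green forms, *J. Amer. Math. Soc.* 7 (1994).

[Ce] U. Cegrell, Discontinuité de l'opérateur de Monge–Ampère complexe, *C. R. Acad. Sci. Paris* 296 (1983).

[Ch] L. Charles, Berezin–Toeplitz operators, a semi-classical approach, *Comm. Math. Phys.* 239 (2003).

[CZ] R. Chang and S. Zelditch, Log-scale equidistribution of zeros of quantum ergodic eigensections, *Ann. Henri Poincaré* 19 (2018).

[DS] T.-C. Dinh and N. Sibony, Distribution des valeurs de transformations méromorphes et applications, *Comment. Math. Helv.* 81 (2006).

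[FK] B. Fayad and A. Katok, Constructions in elliptic dynamics, *Ergodic Theory Dynam. Systems* 24 (2004).

[GH] P. Griffiths and J. Harris, *Principles of algebraic geometry*, Wiley, 1978.

[GKZ] I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, 1994.

[Gu] B. Guo, Central limit theorems for common zeros via Bergman kernels, arXiv:2603.04588.

[Ka] A. Katok, Bernoulli diffeomorphisms on surfaces, *Ann. of Math.* 110 (1979).

[Ke] D. Kelmer, Arithmetic quantum unique ergodicity for symplectic linear maps of the multidimensional torus, *Ann. of Math.* 171 (2010).

[Le] P. Lelong, Discontinuité et annulation de l'opérateur de Monge–Ampère complexe, in *Lecture Notes in Math.* 1028, Springer, 1983.

[MV] G. Marinescu and D.-V. Vu, A survey on asymptotic equilibrium distribution of zeros of random holomorphic sections, arXiv:2504.15083.

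[NV] S. Nonnenmacher and A. Voros, Chaotic eigenfunctions in phase space, *J. Stat. Phys.* 92 (1998).

[Ru] Z. Rudnick, On the asymptotic distribution of zeros of modular forms, *Int. Math. Res. Not.* (2005).

[SZ1] B. Shiffman and S. Zelditch, Distribution of zeros of random and quantum chaotic sections of positive line bundles, *Comm. Math. Phys.* 200 (1999).

[SZ2] B. Shiffman and S. Zelditch, Number variance of random zeros on complex manifolds, *Geom. Funct. Anal.* 18 (2008).

[Ti] G. Tian, On a set of polarized Kähler metrics on algebraic manifolds, *J. Differential Geom.* 32 (1990).

[Z1] S. Zelditch, Index and dynamics of quantized contact transformations, *Ann. Inst. Fourier* 47 (1997).

[Z2] S. Zelditch, Szegő kernels and a theorem of Tian, *Int. Math. Res. Not.* (1998).

[Z3] S. Zelditch, Complex zeros of real ergodic eigenfunctions, *Invent. Math.* 167 (2007).

[Z4] S. Zelditch, Quantum ergodic sequences and equilibrium measures, arXiv:1707.06158.
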